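# Multicolor Ramsey lower bounds by repeated halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $r(t;\ell)>2^{(\ell-1)(t-5)/2}$ for all $t,\ell\ge2$. This implies Wigderson's bound $r(t;\ell)\ge(2^{3\ell/8-1/4})^{t-o(t)}$ and matches the best known exponent, due to Bradač. The proof is one induction followed by one union bound.

## 1. Introduction

Let $r(t;\ell)$ be the least $N$ such that every $\ell$-coloring of the edges of $K_N$ contains a monochromatic $K_t$.

**Previous results.** Fix $\ell$ and let $t\to\infty$. Erdős [7] proved $r(t;2)\ge 2^{t/2}$, and product colorings [1, 9] gain a factor of about $2^{t/2}$ for every two further colors. Conlon and Ferber [6] improved the known bounds exponentially for all $\ell\ge3$. Building on their work, Wigderson [11] proved that for every fixed $\ell\ge2$,

$$
r(t;\ell)\ \ge\ \left(2^{\frac{3\ell}{8}-\frac14}\right)^{t-o(t)}. \tag{1}
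$$

Sawin [10] replaced their algebraic graph by a random graph, and raised the gain per color from $2^{3t/8}$ to $2^{0.383796t}$. Campos and Pohoata [5] and, independently, Attwa, López Vidal and Morris [3] improved this slightly. To our knowledge, the best previous bound for fixed $\ell\ge3$ is Bradač's $r(t;\ell)=\Omega(2^{(\ell-1)t/2})$ [4, Theorem 1.6].

**This note.** We give a simpler proof of (1), in the following stronger form.

> **Theorem 1.** For all integers $t,\ell\ge2$, we have $r(t;\ell)>2^{(\ell-1)(t-5)/2}$.

Since $\frac{\ell-1}{2}-\left(\frac{3\ell}{8}-\frac14\right)=\frac{\ell-2}{8}\ge0$, this gives (1) for every $\ell\ge2$ and $t\ge5$, with the constant $5$ in place of $o(t)$.

What is new is the proof. The exponent $(\ell-1)/2$ is Bradač's, and our graph is an affine variant of his construction. In this variant all the random choices are independent and unconstrained, and a one-line estimate replaces the enumeration of independent sets. Section 2 contains the entire proof and uses no outside result. Section 3 compares it with earlier proofs, and Section 4 gives an optional extension.

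## 2. The proof

Let $V=\mathbb F_2^{\,t-2}$. Given points $p_1,\dots,p_k\in V$ and linear maps $f_1,\dots,f_k\colon V\to\mathbb F_2$, define a graph on $\{1,\dots,k\}$ by the rule

$$
i<j \text{ are adjacent}\quad\Longleftrightarrow\quad f_i(p_i)\ne f_i(p_j).
$$

On an affine subspace $A\subseteq V$, a linear map $f\colon V\to\mathbb F_2$ either is constant or splits $A$ into two affine subspaces of size $|A|/2$. A uniformly random $f$ is constant on $A$ with probability $1/|A|$, since it must vanish on $\dim A$ linearly independent vectors.

> **Lemma 2.** Let $k\ge1$, and let $p_1,\dots,p_k$ lie in an affine subspace $A\subseteq V$.
>
> (a) If the graph is complete, then $|A|\ge2^{k-1}$.
>
> (b) If $|A|\ge2^{k-2}$, and all the $p_i\in A$ and $f_i$ are chosen uniformly and independently, then the graph has no edges with probability at most $4^k2^{-\binom k2}$.

*Proof.* We induct on $k$. The case $k=1$ is trivial. For $k\ge2$, consider the affine subspace

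$$
B=\{v\in A: f_1(v)=f_1(p_1)\}.
$$

Vertex $1$ is adjacent to $j$ exactly when $p_j\notin B$.

(a) The points $p_2,\dots,p_k$ lie in $A\setminus B$. This set is therefore nonempty, so it is an affine subspace of size $|A|/2$. By induction, $|A|/2\ge2^{k-2}$.

(b) Either $f_1$ is constant on $A$ or $B$ is half of $A$. Hence

$$
\Pr(\text{vertex 1 is isolated})=\Pr(p_2,\dots,p_k\in B)\le\frac1{|A|}+\frac1{2^{k-1}}\le\frac{4}{2^{k-1}}. \tag{2}
$$

Condition on $p_1$, on $f_1$ and on this event. The remaining choices are still independent, with $p_2,\dots,p_k$ uniform in $B$ and $f_2,\dots,f_k$ uniform. Since $|B|\ge2^{k-3}$, induction shows that $\{2,\dots,k\}$ spans no edge with conditional probability at most $4^{k-1}2^{-\binom{k-1}2}$. Multiplying by (2) gives the claim. ∎

*Proof of Theorem 1.* Let $N=\lfloor2^{(\ell-1)(t-5)/2}\rfloor$. Form $\ell-1$ independent graphs $G_1,\dots,G_{\ell-1}$ on $\{1,\dots,N\}$ by the rule above, choosing all points and linear maps uniformly and independently. Color each pair with the least $c$ for which it is an edge of $G_c$, and with color $\ell$ if there is no such $c$.

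Apply Lemma 2 with $A=V$ to any $t$ vertices, taken in increasing order. As $|V|=2^{t-2}$, part (a) shows that they form a clique in no $G_c$. So the first $\ell-1$ colors contain no $K_t$.

The $t$ vertices form a clique of color $\ell$ only if they span no edge in any $G_c$. By part (b), for each $c$ this has probability at most $4^t2^{-\binom t2}=2^{-t(t-5)/2}$. So the probability that there is a monochromatic $K_t$ is at most

$$
\binom Nt\,2^{-(\ell-1)t(t-5)/2}\le\frac1{t!}<1 .
$$

Thus $r(t;\ell)\ge N+1$. ∎

## 3. Credit and comparison

**Borrowed ideas.** Overlaying independent random clique-free graphs goes back to Alon and Rödl [2], and was applied to this problem by Wigderson [11]. Passing to the neighborhood or non-neighborhood of the first vertex is the Erdős–Szekeres induction [8]. The alternative "either this step is unlikely, or the set of candidates shrinks" is familiar from counting independent sets, as in [2, 4].

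The graph comes from Bradač's digraph [4, §2]. Its vertices are the pairs $(a,b)$ of projective points with $\langle a,b\rangle\ne0$, and it has an arc from $(a,b)$ to $(a',b')$ when $\langle a,b'\rangle=0$. To see the connection, write $f(v)=\langle u,v\rangle$ and send $(p,f)$ to

$$
a=(u,\,1+f(p)),\qquad b=(p,\,1)\qquad\text{in }\mathbb F_2^{\,t-1}.
$$

Then $\langle a,b\rangle=1$ automatically, and $\langle a,b'\rangle=0$ exactly when $f(p)\ne f(p')$. Lemma 2(a) corresponds to his linear independence lemma [4, Lemma 2.2].

**What has been removed.**

- Wigderson's proof needs an Oddtown lemma and the Conlon–Ferber count of independent sets, which it quotes without proof. It then takes random blowups, and handles the last two colors by a separate random coloring.
- Sawin's proof already gives (1) with edge probability $1/2$. Even in that case, it must show that a random base graph is probably $K_t$-free and condition on this event. It then accounts for repeated vertices by summing over the number of distinct images and maximizing a quadratic exponent. It also needs the separate coloring for the last two colors.
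- Bradač's method, as set out in [4, §2], works with constrained pairs in an auxiliary digraph. It rests on counting the tuples of such pairs that have no forward arc.

The proof in Section 2 has one random experiment and needs no enumeration, optimization or asymptotic estimate. The reason is visible in (2). When $k$ vertices remain, the space has been halved at most $t-k$ times. So the degenerate case, in which $f_1$ is constant, contributes at most twice the main term $2^{-(k-1)}$. We therefore never need to record which steps were degenerate, or how many. Repeated points and linear dependencies need no separate treatment.

## 4. An extension

This section is not needed for Theorem 1 or for (1). Keeping the two terms of (2) apart improves the constant and allows a different clique size in the last color.

> **Theorem 3.** Let $t,k,\ell\ge2$ be integers, and suppose that
> $$N\le\frac ke\,2^{(\ell-1)(t-3)\left(1-\frac t{2k}\right)}.$$
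> Then $K_N$ has an $\ell$-coloring with no $K_t$ in any of the first $\ell-1$ colors and no $K_k$ in the last color. In particular, $r(t;\ell)>\frac te\,2^{(\ell-1)(t-3)/2}$.

*Proof.* For $k\ge1$ and $0\le n\le t-2$, let $P(k,n)$ be the probability that the random graph of Lemma 2(b) has no edges, maximized over all affine subspaces $A\subseteq V$ of dimension $n$. We no longer assume a lower bound on $|A|$. Then $P(1,n)=P(k,0)=1$. For $k\ge2$ and $n\ge1$, the conditioning in the proof of Lemma 2(b) gives

$$
P(k,n)\le2^{-n}P(k-1,n)+2^{-(k-1)}P(k-1,n-1).
$$

The function $g(k,n)=2^{\binom{n+1}2-nk}$ satisfies $g(1,n)\ge1$, $g(k,0)=1$ and

$$
2^{-n}g(k-1,n)=2^{-(k-1)}g(k-1,n-1)=g(k,n).
$$

By induction on $k$, we get $P(k,n)\le2^{k-1}g(k,n)$. For $n=t-2$ this reads

$$
P(k,t-2)\le2^{-(t-3)(k-t/2)}.
$$

Color $K_N$ as in Section 2. The first $\ell-1$ colors contain no $K_t$, and the last color contains a $K_k$ with probability at most

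$$
\binom Nk\,2^{-(\ell-1)(t-3)(k-t/2)}\le\frac{(k/e)^k}{k!}<1. \qquad ∎
$$

Now take $\ell=2$, $t\ge22$ and $k\ge Ct$ with $C>1$. Then $k/e\ge8$, so the two-color Ramsey number of $K_t$ versus $K_k$ exceeds $2^{(1-\frac1{2C})t}$. This recovers [4, Theorem 1.4] as well.
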